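\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Lo}{\mathbb{L}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Spherical 3-Dupin submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53B25; Secondary 53C40}
\keywords{3-Dupin submanifolds, focal submanifolds, hyperbolic polynomials}

\begin{abstract}
Di Scala and de Freitas classified the spherical 2-Dupin submanifolds of codimension at least two. We classify the 3-Dupin ones. Up to conformal congruence, they are cylinders, cones or rotations over a Veronese embedding, or linear images of focal submanifolds of isoparametric hypersurfaces with four principal curvatures, possibly joined with a sphere. The result is local, except for the multiplicities $(2,2,2)$ and $(4,4,4)$, where we assume compactness.
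\end{abstract}
\maketitle

\section{Introduction}
Let $f:M^n\to\Sp^{n+p}$ be an isometric immersion of a connected manifold, with $p\geq2$. One calls $f$ \emph{$k$-umbilical} if the shape operator $A_\xi$ has exactly $k$ distinct eigenvalues $\kappa_1>\dots>\kappa_k$ for every unit normal vector $\xi$. Their eigenspaces are denoted by $E_i(\xi)$. The immersion is \emph{$k$-Dupin} if, moreover, $\kappa_i$ is constant along every parallel normal field $\xi(t)$ whose base curve is tangent to $E_i(\xi(t))$. Both notions are conformally invariant, and the second condition is automatic for eigenvalues of multiplicity at least two.

The basic examples are the standard, or Veronese, embeddings $\psi_{\mathbb F}:\mathbb{FP}^2\to\Sp^{3m+1}$, where $\mathbb F=\R,\C,\mathbb H,\mathbb O$ and $m=\dim_\R\mathbb F$. For $k=2$ there are no others.

\begin{theorem}[Di Scala--de Freitas \cite{DF}]\label{two}
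A 2-Dupin submanifold of codimension $p\geq2$ of a sphere is conformally congruent to an open subset of some $\psi_{\mathbb F}(\mathbb{FP}^2)$.
\end{theorem}

A small tube around a $k$-Dupin submanifold is a proper Dupin hypersurface with $k+1$ principal curvatures. Theorem \ref{two} was deduced from the classification of such hypersurfaces with three principal curvatures by Pinkall and Cecil--Jensen \cite{CJ}. For four principal curvatures we know of no comparable result without further hypotheses, such as constant Lie curvature \cite{CCJ2}. The compact examples of Pinkall--Thorbergsson \cite{PT} and Miyaoka--Ozawa \cite{MO} show that this constancy may fail. We refer to \cite{Ce} for a recent survey.

In this article we treat $k=3$. There are two families of examples.

\smallskip
(I) \emph{Veronese rotations.} Let $L$ be an open piece of a conformal image of some $\psi_{\mathbb F}(\mathbb{FP}^2)$, and let $b\geq1$. If $L\subset\R^{3m+1}$, take the cylinder $L\times\R^b$, or the submanifold swept out by rotating $L$ along $b$-spheres. If $L\subset\Sp^{3m+1}$, take the product of the cone over $L$ with $\R^{b-1}$. We regard these as spherical submanifolds by stereographic projection. Each construction preserves the Dupin condition and adds a principal curvature of multiplicity $b$. The result is 3-Dupin wherever the new principal curvature lies strictly between the two old ones. This holds everywhere on the cone over $\psi_{\mathbb F}$ itself.

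\smallskip
(II) \emph{Deformed joins.} Let $M_1\subset\Sp^l$ be a focal submanifold of a compact isoparametric hypersurface with four principal curvatures. Let $\Lambda$ be a positive definite symmetric endomorphism of $\R^{l+1}$ such that $|\Lambda x|=1$ for all $x\in M_1$. For $j\geq0$, put
\[
J(M_1,\Lambda,j)=\bigl\{(\sqrt{1-|u|^2}\,\Lambda x,\,u):x\in M_1,\ u\in\R^j,\ |u|<1\bigr\}\subset\Sp^{l+j}.
\]
The idea of deforming a focal submanifold linearly is due to Pinkall and Thorbergsson \cite{PT}, who applied it to Clifford--Stiefel manifolds.

\begin{theorem}\label{main}
Let $f:M^n\to\Sp^{n+p}$, $p\geq2$, be a connected 3-Dupin isometric immersion. If the multiplicities of the principal curvatures are $(2,2,2)$ or $(4,4,4)$, suppose also that $M$ is compact. Then, after a conformal transformation, $f(M)$ is an open subset of
\begin{enumerate}[(i)]
\item a Veronese rotation, or
\item a deformed join $J(M_1,\Lambda,j)$.
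\end{enumerate}
Conversely, every deformed join is 3-Dupin.
\end{theorem}

For $n\neq6,12$ the classification is therefore complete and purely local, like Theorem \ref{two}. In the compact case it is complete in all dimensions.

\begin{corollary}\label{compact}
The image of a compact 3-Dupin immersion of codimension $p\geq2$ is conformally congruent to $\Lambda M_1$, for some $M_1$ and $\Lambda$ as in {\rm(II)}.
\end{corollary}

\begin{remark}
Theorem \ref{main} applies to every 3-umbilical submanifold without simple principal curvatures, since these are automatically Dupin.
\end{remark}

\begin{remark}
We have not been able to remove the compactness assumption for the multiplicities $(2,2,2)$ and $(4,4,4)$, and we know no further example. The proof shows that one would be a proper open subset of a compact analytic submanifold with the Betti numbers of $\C\mathbb P^3$ or $\mathbb{HP}^3$.
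\end{remark}

The proof of Theorem \ref{main} has four steps.
\begin{enumerate}
\item Unless $f$ is a Veronese rotation, its tangent hyperspheres satisfy one quartic equation $P=0$. We build $P$ order by order, in the manner of the Grothendieck--Lefschetz theory. This needs $p\geq2$.
\item The polynomial $P$ is hyperbolic, and its roots solve the eikonal equation.
\item After a conformal transformation, $P$ is even in the time variable.
\item A coefficient of $P$ then gives $\Lambda$, and undoing $\Lambda$ makes the principal curvatures constant.
\end{enumerate}

\section{Preliminaries}
From now on $f$ is 3-Dupin and $d=n+p$. In local arguments we identify $M$ with its image. We may take $f$ to be real analytic, by \cite{CCJ} applied to a tube; see also \cite[Theorem 1]{Wi}.

\subsection{3-umbilical submanifolds}
The unit normal spheres are connected and $\kappa_i(-\xi)=-\kappa_{4-i}(\xi)$. Hence the multiplicities have the form $(m_1,m_2,m_3)=(a,b,a)$. No open subset of $M$ lies in a hypersphere, because no normal direction is umbilical.

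\begin{lemma}\label{alg}
An eigenvalue that is a linear function of $\xi$ on a plane of normal vectors equals $\kappa_2$ there. If $\xi,\eta$ are independent and $0\neq X\in E_1(\xi)$, then $A_\eta X\notin E_1(\xi)$.
\end{lemma}
\begin{proof}
By continuity a linear eigenvalue agrees with a single $\kappa_i$ on the punctured plane, and only $\kappa_2$ is odd. Since $m_1$ is constant, the compression of $A_\eta$ to $E_1(\xi)$ is scalar. So $A_\eta X\in E_1(\xi)$ would make $X$ a common eigenvector of $A_\xi$ and $A_\eta$, and $\kappa_1$ would be linear on their span.
\end{proof}

\subsection{Tangent spheres and focal manifolds}
Let $\Lo=\R\times\R^{d+1}$ carry the form $\la(\sigma,y),(\sigma,y)\ra=\sigma^2-|y|^2$. We identify $y$ with $(0,y)$ and write $\hat x=(1,x)$ for $x\in\Sp^d$. Gradients on $\Lo$ are Lorentzian. A change of the time axis is a conformal transformation of $\Sp^d$.

The hyperspheres tangent to $M$ at $x$ are represented by the vectors of
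\[
N_x=\{v=\lambda\hat x+\xi:\lambda\in\R,\ \xi\text{ normal to $M$ at }x\}.
\]
Thus $(\lambda,y)\in N_x$ means that the height function $h_y(x')=y\cdot x'$ has a critical point at $x$ with value $\lambda$. Its Hessian there is $-\II_v$, where $\II_v=\lambda I-A_\xi$. The squarefree part of $\det\II_v$ is the cubic form
\[
\varphi_x(v)=\prod_{i=1}^3(\lambda-\kappa_i(\xi)).
\]
We call its nonzero real zeros \emph{focal}. They are Zariski dense in its complex zero set. Along a curve,
\begin{equation}\label{der}
v'=\lambda'\hat x+\II_vx'+\nabla^\perp\xi .
\end{equation}
So, near a nonfocal $v\neq0$, the spaces $N_{x'}$ sweep out a hypersurface with tangent space $\hat x^\perp$.

By \eqref{der} and the Dupin condition, the map $(x,\xi)\mapsto v=\kappa_i\hat x+\xi$, $\xi\neq0$, has constant rank. Its fibers are the curvature leaves, of dimension $m_i$. Its local image is a spacelike submanifold $F_i\subset\Lo$ of codimension $m_i+2$. The normal space $U_v$ of $F_i$ is Lorentzian, and the leaf over $v$ is an open subset of the projectivized light cone of $U_v$.

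Define an analytic function near $v$ by $\rho(v'+\eta)=\la\eta,\eta\ra$, for $v'\in F_i$ and $\eta\in U_{v'}$. It vanishes near $v$ on the nearby spaces $N_{x'}$, and
\begin{equation}\label{rho}
\nabla\rho(v+t\hat x)=2t\hat x .
\end{equation}

Now let $i=1$, and fix $v$ and $U=U_v$. Write $\Lo=\R v\oplus U\oplus W$ orthogonally. For $\eta\in U$, let $B_\eta:W\to W$ send $v'$ to the $W$-component of $\eta'$. Up to sign this is the shape operator of $F_1$, so it is symmetric and linear in $\eta$. For $\eta=\hat x$ on the leaf, \eqref{der} shows that its eigenvalues are
\[
0,\qquad \ell_2=1/(\kappa_1-\kappa_2),\qquad \ell_3=1/(\kappa_1-\kappa_3).
\]
Modulo $\hat x$, the corresponding eigenspaces $W_0,W_2,W_3$ are the normal vectors orthogonal to $\xi$, the space $E_2$, and the space $E_3$. We denote the eigenprojections by $\Pi_0,\Pi_2,\Pi_3$.

\subsection{Known results}
We shall use the following facts.

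\begin{enumerate}[(a)]
\item (Dajczer--Florit--Tojeiro \cite[Theorem 17]{DFT}.) Suppose that a locally conformally substantial submanifold has a Dupin principal normal of multiplicity $b\leq n-2$ with totally umbilical conullity. Then it is conformally congruent to an open part of one of the three constructions in (I), over some profile $L^{n-b}$.
\item (M\"unzner \cite{Mu}.) A connected spherical hypersurface with $g$ distinct constant principal curvatures is an open part of a compact isoparametric hypersurface. Its focal points are spaced by $\pi/g$ along normal geodesics. For $g=4$, the focal submanifolds have principal curvatures $1,0,-1$.
\item (Tkachev \cite{Tk}.) A cubic form with $|\nabla\Phi|^2=9|y|^4$ is orthogonally equivalent to $4y_1^3-3y_1|y|^2$ or to a Cartan cubic. In the second case, the unit vectors with $\Phi=1$ form a standard embedding $\psi_{\mathbb F}$.
\item (See \cite[\S3]{ABG}.) A form $P$ is \emph{hyperbolic} with respect to $e$ if $P(e)\neq0$ and $t\mapsto P(v+te)$ has only real roots for every real $v$. Then its \emph{localization} at any real point, that is, the lowest term of its Taylor expansion, is hyperbolic with respect to $e$. In particular, the multiplicity of a root equals the multiplicity of the corresponding point.
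\end{enumerate}

\section{Proofs}
\subsection{The quartic}
We shall construct $P$ starting from a cone $Y$ of one of two kinds. Each comes with a linear projection $w$, forms $\tau$ and $\varphi$, and a polynomial matrix $\Psi$.

\emph{Case A.} Here $Y=N_x$, $w$ is the projection onto $T_xM$, and
\[
\tau=\la\cdot,\hat x\ra,\qquad\varphi=\varphi_x,\qquad\Psi=\varphi\,\II^{-1}.
\]

\emph{Case B.} Here $v\in F_1$ and $Y=\{sv+\eta:s\in\R,\ \eta\in U\text{ null}\}$. We assume that $\ell_2,\ell_3$ are restrictions of linear forms on $U$. Now $w$ is the projection onto $W$, $\tau$ is the square of the $U$-component, and
\[
\varphi=(s+\ell_2)(s+\ell_3),\qquad\Psi=\varphi B(s+B)^{-1}=B(s+\ell_2+\ell_3-B).
\]

In both cases the ideal of $Y$ is $\mathfrak I=(w,\tau)$, and $\varphi\tau$ has degree four. The complexification $Y_\C$ is normal, of dimension at least three. Its divisor $D=\{\varphi=0\}$ is a reduced complete intersection, in which the focal vectors of $M$ are Zariski dense.

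\begin{lemma}\label{ext}
Suppose that the zero set of $\Psi|_D$ has codimension at least two in $D$. Then some nonzero real quartic form $P$ vanishes on $N_x$ for all $x\in M$.
\end{lemma}
\begin{proof}
We use coordinates $(y,w,\tau)$ with $y\in Y$. In Case A they are linear. In Case B they are given by $y+w+\tau z/(2\la z,y\ra)$, where $z\in U$ is a real null vector. As $z$ varies, these charts cover $Y_\C\setminus\C v$. The omitted line has codimension at least two, and meets $D$ only at the origin.

\emph{Step 1: the Taylor series.} At the nonfocal points along $Y$, the hypersurface $\bigcup N_{x'}$ is a graph $\tau=S(y,w)=\sum_{j\geq2}S_j$, with $S_j$ homogeneous of degree $j$ in $w$.

To compute $S$, move $x$ (in Case A) or $v$ (in Case B, in the directions of $W$) with a parameter $\theta$. Carry $Y$ along by linear maps depending analytically on $\theta$, and isometric on $U$ in Case B. To lowest order in $\theta$,
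\[
\text{A: }\ w=\II_y\theta,\quad\tau=\tfrac12\II_y\theta\cdot\theta;\qquad
\text{B: }\ w=(s+B)\theta,\quad\tau=B(s+B)\theta\cdot\theta .
\]
Inverting the series, we find that the $S_j$ are rational in $y$. Within a chart their poles lie on $D$ or, in Case B, on $s=0$. The latter do not occur, because the hypersurface is smooth at the points $\hat x'$. Moreover, $\varphi S_2$ is a nonzero constant times $\Psi w\cdot w$.

Near a focal vector on $D$, \eqref{rho} shows that $\rho\equiv u\varphi\tau$ modulo $\mathfrak I^2$, for a unit $u$. Apply the implicit function theorem to $\varphi^{-2}\rho(y,\varphi w,\varphi\tau)=0$. It shows that
\[
S'(y,w)=\varphi^{-1}S(y,\varphi w)=\sum_{j\geq2}\varphi^{j-1}S_j
\]
is analytic there. By Zariski density, the coefficients of $S'$ are regular throughout each chart.

\emph{Step 2: the induction.} We claim that for each $j\geq2$ there is a quartic $P\equiv\varphi\tau\pmod{\mathfrak I^2}$ with the following property: near each focal vector on $D$, we have $P-u\rho\in\mathfrak I^j$ for some analytic $u$. This is clear for $j=2$.

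Assume it for $j$, and let $e(y;w,\tau)$ be the class of $P-u\rho$ in $\mathfrak I^j/\mathfrak I^{j+1}$. It is a form of degree $j$ in $(w,\tau)$, with coefficients defined locally on $Y$. The series
\[
E=\varphi^{-j}P(y,\varphi w,\varphi S')
\]
has rational coefficients. They are regular near the focal vectors, hence throughout the chart, and on $D$ we have $E=e(y;w,S')$.

At a point $y\in D$ with $\Psi(y)\neq0$, the series $S'$ has order exactly two in $w$. The substitution $e\mapsto e(w,S')$ is then injective, because the terms containing different powers of $\tau$ acquire different orders. By Cramer's rule, the coefficients of $e|_D$ are therefore restrictions of regular functions on $D\cap\{\Psi\neq0\}$; the local expressions agree because the focal vectors are dense. Since $D$ is Cohen--Macaulay, our hypothesis implies that these functions extend to polynomials. They are real, and homogeneous of the degrees required to define a quartic in $\mathfrak I^j$. Subtracting that quartic from $P$, we arrange that $\varphi$ divides $e$.

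Next, $e(y;w,0)$ is the term of degree $j$ of $P(y,w,S)$. So $e(y;w,0)/\varphi$ is rational and has no poles in any chart. By normality it is a polynomial. Subtracting another quartic in $\mathfrak I^j$, we arrange that $\varphi\tau$ divides $e$. Now $e$ can be absorbed into $u\rho$, and the claim holds for $j+1$.

For $j\geq5$ the ideal $\mathfrak I^j$ contains no nonzero quartic, so $P$ no longer changes. Hence $P(y,w,S)$ vanishes to infinite order in $w$, and the lemma follows by analyticity.
\end{proof}

\begin{proposition}\label{dich}
Either a nonzero quartic vanishes on all the spaces $N_x$, or $f$ is as in Theorem \ref{main}\,(i).
\end{proposition}
\begin{proof}
Suppose that there is no such quartic, so that Lemma \ref{ext} never applies.

\emph{Step 1: $E_2$ does not depend on $\xi$.} In Case A, the matrix $\Psi$ vanishes on a set of codimension at most two. Hence it has a zero on the complexification of each real projective plane through $\hat x$ in $\mathbb P(N_x)$. This zero is not real, since $\Psi\neq0$ at nonzero real vectors. Differentiating $\II\,\Psi=\varphi I$ shows that it is a singular point of the plane cubic $\varphi=0$. The cubic therefore contains the real line joining this point to its conjugate.

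By Lemma \ref{alg}, this line is $\lambda=\kappa_2$. On it, $\Psi$ is a nonzero multiple of the projection onto $E_2$. But there $\Psi$ is a quadratic polynomial with two zeros, and so is a scalar polynomial times a constant matrix. Thus $E_2=\Delta$ is independent of $\xi$, and $M$ carries a Dupin principal normal of multiplicity $b$.

\emph{Step 2: $\ell_2$ and $\ell_3$ are linear.} Fix $v\in F_1$, and differentiate along its leaf in a direction $0\neq X\in E_1$. Every $A_\eta$ preserves $\Delta^\perp$. So \eqref{der} and Lemma \ref{alg} show that $d\Pi_0(X)$ maps $W_0$ injectively into $W_3$. They also show that, for $0\neq\zeta\in W_0$, the map $X\mapsto d\Pi_0(X)\zeta$ is injective, and hence onto $W_3$. Consequently
\begin{equation}\label{span}
W_0\subset\operatorname{Im}d\Pi_0(X),\qquad\sum_X\operatorname{Im}d\Pi_0(X)=W_0\oplus W_3 .
\end{equation}
The projection $\Pi_0$ onto $\ker B$ is a rational function on the complex light cone of $U$. By \eqref{span}, so are $\Pi_2,\Pi_3,\ell_2,\ell_3$. The $\ell_i$ are roots of the characteristic polynomial of $B$, and the cone is normal. Hence they are linear, and we are in Case B.

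\emph{Step 3: $K=\ell_3\Pi_0$ is linear.} Since $K=(B-\ell_2)(B-\ell_3)/\ell_2$, it suffices to exclude poles along the divisor $\ell_2=0$ of the light cone. If $a=1$ and this divisor consists of real lines, there are none, because $\Pi_0$ is bounded on real points. In all other cases the divisor is reduced, and is irreducible or has two conjugate components.

If $\ell_3$ is not a multiple of $\ell_2$, then $\Pi_3=B(B-\ell_2)/(\ell_3(\ell_3-\ell_2))$ is regular at the general point of the divisor. By Step 2,
\[
d\Pi_0=-(d\Pi_3)\Pi_0-\Pi_0\,d\Pi_3 .
\]
A solution of a linear differential equation with regular coefficients has no pole.

If $\ell_3$ is a multiple of $\ell_2$, then $\Psi|_D$ has nonzero trace wherever $\ell_2\neq0$. Its zeros thus lie in $\{s=\ell_2=0\}$, where $\Psi=-B^2$. As Lemma \ref{ext} does not apply, $B^2$ vanishes on a component of the divisor. So $\ell_2$ divides $B^2$, and again $K$ has no pole.

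\emph{Step 4: $\Delta^\perp$ is umbilical.} We have $K^2=\ell_3K$ on the light cone. Hence $K_\eta^2-\ell_3(\eta)K_\eta=\la\eta,\eta\ra\Theta$ on $U$, for a constant matrix $\Theta$. Take $\eta=X+t\hat x$, with $t$ chosen so that $\ell_3(\eta)=0$. Then $K_\eta=\ell_3(\hat x)\,d\Pi_0(X)$, and so $\operatorname{Im}d\Pi_0(X)=\operatorname{Im}\Theta$. By \eqref{span}, $W_2=\ker\Theta$ is constant along the leaf.

Differentiating a section $T+\mu\hat x$ of $W_2$, with $T\in\Delta$, gives $(\nabla_XT)^{\Delta^\perp}=-\mu X$ for all $X\in E_1(\xi)$. The number $-\mu$ is an eigenvalue of an endomorphism of $\Delta^\perp$ that is independent of $\xi$. By continuity it does not depend on $\xi$ either. As $E_1(-\xi)=E_3(\xi)$, the distribution $\Delta^\perp$ is totally umbilical.

Now (a) applies. The profile has just the principal curvatures corresponding to $\kappa_1$ and $\kappa_3$, so it is 2-Dupin. Theorem \ref{two} finishes the proof.
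\end{proof}

\subsection{Hyperbolicity}
In this subsection and the next, $P$ is a quartic as in Proposition \ref{dich}, and $Z\subset\Lo$ is its real zero set.

The gradient of any form vanishing on all the $N_x$ is proportional to $\hat x$ on $N_x$. It vanishes at the focal vectors, since these belong to $N_{x'}$ for all $x'$ in a leaf. So its restriction to $N_x$ is divisible by $\varphi_x$. Applied to an irreducible factor of $P$, this shows that $P$ is irreducible over $\C$. It also gives
\begin{equation}\label{grad}
\nabla P=c(x)\varphi_x\,\hat x\ \text{ on }N_x,\qquad\la\nabla P,\nabla P\ra=RP,
\end{equation}
where $R$ is a quadratic form and $c\neq0$ on a dense open set. In particular, $\partial_vP$ does not vanish identically for any $v\neq0$.

If $c(x)\neq0$ and $v\in F_i\cap N_x$, then
\begin{equation}\label{rank}
\operatorname{rank}\operatorname{Hess}P(v)=m_i+2 .
\end{equation}
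Indeed, the Hessian annihilates $T_vF_i$. By \eqref{grad}, it multiplies $\hat x'$ by a nonzero number for every $x'$ near $x$ in the leaf, and these vectors span $U_v$.

\begin{lemma}\label{hyp}
The form $P$ is hyperbolic with respect to every timelike vector. For any time axis, the roots $\sigma_1(y)\geq\dots\geq\sigma_4(y)$ of $P(\cdot,y)$ satisfy $|\sigma_i|\leq|y|$, and $|\nabla\sigma_i|=1$ wherever $\sigma_i$ is simple.
\end{lemma}
\begin{proof}
Fix $x$ with $c(x)\neq0$. We first show that the real singular set of $Z$ has codimension at least three in $\Lo$. Otherwise the complex singular set has a real irreducible component $\Sigma$ of codimension two. Its degree is at most three, because an irreducible plane quartic has at most three singular points. The Hessian has rank at most two on $\Sigma$. So, by \eqref{grad} and \eqref{rank}, $\Sigma$ contains no nonzero vector of $N_x$.

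Since $\dim N_x\geq3$, this rules out odd degree. If the degree is two, then $\Sigma$ is a quadric in a hyperplane, and $P$ restricts on that hyperplane to a multiple of the square of the equation of $\Sigma$. Then $\Sigma$ contains the whole intersection of $N_x$ with the hyperplane, a contradiction.

It follows that the Lorentzian planes containing no nonzero real singular point form a connected dense set. The gradient is null at smooth points of $Z$, so these planes meet $Z$ transversally. Hence they all contain the same number of lines of $Z$. For $e=(1,0)$ and general $v\in N_x$,
\[
P\bigl(v+t(\hat x+\varepsilon e)\bigr)=\varepsilon\,c(x)\,t\,\varphi_x(v+t\hat x)+O(\varepsilon^2),
\]
so that number is four.

Thus $P$ is hyperbolic with respect to a general timelike vector. Taking it as time axis, \eqref{grad} gives $|\nabla\sigma_i|=1$ at simple roots. So the $\sigma_i$ are 1-Lipschitz, and $P$ has no timelike zero. By continuity, $P$ is hyperbolic with respect to all timelike vectors.
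\end{proof}

\subsection{Symmetry}
We call $P$ \emph{even} if $P(-\sigma,y)=P(\sigma,y)$ for some choice of time axis.

\begin{lemma}\label{sing}
If $Z$ is singular at a null vector $\hat z$, then $P$ is even.
\end{lemma}
\begin{proof}
Choose linear coordinates $(u,\tau,y)$, with $y\in\R^d$, in which the metric is $2u\tau-|y|^2$ and $\hat z=\partial_u$. The vector $(u,1,y)$ represents the Euclidean sphere with center $y$ and squared radius $r=|y|^2-2u$.

The degree of $P$ in $u$ is at most two, and its leading coefficient is the localization at $\hat z$. This coefficient is independent of $u$, so by (d) it has no real zero with $\tau\neq0$. Being hyperbolic, it is a constant times a power of $\tau$. So, on $\tau=1$, we may take $P$ monic in $r$.

Its roots $r(y)$ are real, since $\hat z$ is a limit of timelike vectors. By \eqref{grad} they satisfy $|\nabla r|^2=4r$, and the point of contact is $y-\frac12\nabla r$. In particular they are nonnegative and grow at most quadratically. A single root would be a quadratic polynomial, contrary to irreducibility. So $r=G\pm\sqrt H$, where $\deg G\leq2$, $G\geq0$ and $0\leq H\leq G^2$. The equation for $r$ becomes
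\begin{equation}\label{GH}
\nabla G\cdot\nabla H=4H,\qquad|\nabla H|^2=4H(4G-|\nabla G|^2).
\end{equation}
After a Euclidean motion, $G=g_0+\sum g_iy_i^2$ with all coefficients nonnegative. If $g_0=0$, then $H$ is homogeneous of degree four. In that case $P$ depends only on $u\tau$ and $y$, and it is even with respect to the time coordinate $u+\tau$.

Suppose that $g_0>0$, and give $y_i$ the weight $g_i$. By \eqref{GH}, every monomial of $H$ has weight two. At each critical point of $G$ we have $H=0$, and \eqref{GH} shows that the Hessian of $H$ is $8g_0$ times an orthogonal projection. This projection is a bounded polynomial in the variables of weight zero, so it is constant. Its image $\R^{\mu+1}$ consists of vectors of weight one. Write $y=(w,y')$ with $w\in\R^{\mu+1}$. Completing the square,
\[
H=4g_0|w+\pi(y')|^2+H_1(y'),\qquad\pi=O(|y'|^2),\quad H_1=O(|y'|^3).
\]
On $w=-\pi(y')$, the lowest order terms in the second equation of \eqref{GH} force $H_1=0$. As $H\neq0$, we have $\mu\geq0$.

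The $w$-component of $y-\frac12\nabla r$ now has length $\sqrt{g_0}$. So the Euclidean image of $M$ lies in a cylinder $\Sp^\mu(\sqrt{g_0})\times\R^{d-\mu-1}$. The normal of this cylinder has a semidefinite shape operator on $M$, of rank at most $\mu$. Its nullity is at most $a$, whence $\mu\geq a+b$.

On the other hand, $P=(r-G)^2-H$ on $\tau=1$. Its Hessian therefore has rank at least $\mu+2$ at every real singular point with $\tau=1$. By \eqref{rank}, $\mu\leq\max(a,b)$, a contradiction.
\end{proof}

The next lemma applies both to $P$ and to its localizations.

\begin{lemma}\label{center}
Let $C$ be a form of degree $g\geq3$ that is hyperbolic with respect to all timelike vectors and has no singular null vector. Then, for a suitable time axis, its roots have sum zero.
\end{lemma}
\begin{proof}
Normalize $C$ to be monic in $\sigma$. For $|y|=1$ its roots lie in $[-1,1]$, and by (d) at most one of them equals $1$. By compactness,
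\[
C(\cosh t,\sinh t\,y)=\prod_i(\cosh t-\sigma_i(y)\sinh t)\geq\delta e^{(g-2)t}\qquad(t\geq0)
\]
for some $\delta>0$. So $C$ has a minimum on the future unit hyperboloid. With that point as time axis, the coefficient of $\sigma^{g-1}$ vanishes.
\end{proof}

\begin{proposition}\label{even}
If $P$ is not even, then the multiplicities are $(2,2,2)$ or $(4,4,4)$, and $M$ is not compact.
\end{proposition}
\begin{proof}
By Lemmas \ref{sing} and \ref{center}, $Z$ is smooth at all its null vectors, and we may assume that $\sum\sigma_i=0$.

\emph{Step 1: there is a triple point.} Put
\[
\alpha=\sigma_1+\sigma_2,\qquad\beta=\sigma_1+\sigma_3,\qquad\gamma=\sigma_1+\sigma_4,
\]
so that $\alpha\geq\beta\geq|\gamma|$. Where the roots are simple, the $\nabla\sigma_i$ are four unit vectors with sum zero. Hence $\nabla\alpha,\nabla\beta,\nabla\gamma$ are mutually orthogonal.

The quadratic form $q=\alpha^2+\beta^2+\gamma^2=\sum\sigma_i^2$ is positive definite. Indeed, a nontrivial zero would give a point $v$ of multiplicity four, and then $\partial_vP=0$. The cubic form $\Gamma=\alpha\beta\gamma$ is, up to sign, the coefficient of $\sigma$ in $P$, so $\Gamma\neq0$. Euler's relation gives $|y||\nabla\alpha|\geq|\alpha|$, and likewise for $\beta$ and $\gamma$. Therefore
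\[
|y|^2\,|\nabla\Gamma-t\nabla q|^2\geq(\Gamma-2t\alpha^2)^2+(\Gamma-2t\beta^2)^2+(\Gamma-2t\gamma^2)^2
\]
for all $t$, and by continuity for all $y$. At a maximum of $\Gamma$ on $\{q=1\}$ we conclude that $\alpha=\beta=\gamma$. After multiplying by a negative scalar, we obtain a vector $y_0$ with roots $(1,1,1,-3)$. Then $v_0=(1,y_0)$ is a triple point of $Z$.

\emph{Step 2: a compactification of $M$.} Let $\bar M=\{x\in\Sp^d:P(\hat x)=0\}$. It is compact and contains $f(M)$. The gradient lines of a simple root are straight. So, if $v$ is a smooth point of $Z$ and $\nabla P(v)$ is proportional to $\hat x$, then $v+\R\hat x\subset Z$ and $x\in\bar M$.

Near $\bar M$ the root $\sigma_1$ is simple and $\sigma_1\leq|y|$, with equality on $\bar M$. Hence $\nabla\sigma_1$ is an analytic retraction onto $\bar M$, and $\bar M$ is a submanifold. Its dimension is the general rank of the Gauss map of $Z$, which is $n$ because $P$ is irreducible.

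Define $N_x$ for $x\in\bar M$ as before. Since $\sigma_1=y\cdot\nabla\sigma_1$, the graph of $\sigma_1$ over the fiber of the retraction at $x$ is an open subset of $N_x$. Thus $N_x\subset Z$, and $\nabla P$ is proportional to $\hat x$ on $N_x$. Conversely,
\begin{equation}\label{line}
v+\R\hat x\subset Z\quad\Longrightarrow\quad x\in\bar M\ \text{ and }\ v\in N_x .
\end{equation}
Indeed, for large $t$ the point $\hat x+v/t$ lies on the graph of $\sigma_1$. The tangent hyperplane there is null and contains $\hat x$, so it equals $\hat x^\perp$.

It follows that the critical values of $h_y$ on $\bar M$ are among the $\sigma_i(y)$. Each simple root gives exactly one critical point, namely $\nabla\sigma_i$. It depends smoothly on $y$, so it is nondegenerate.

\emph{Step 3: the localization.} The localization at $v_0$ is the cubic $C=\partial_{v_0}P$. By \eqref{grad}, $C|_{N_x}$ is a nonzero multiple of $\varphi_x$ for general $x\in M$. So $C$ is squarefree. The lowest order terms of \eqref{grad} show that $C$ divides $\la\nabla C,\nabla C\ra$. Hence its roots $\sigma_1'\geq\sigma_2'\geq\sigma_3'$ have unit gradients wherever they are simple. They are the directional derivatives of $\sigma_1,\sigma_2,\sigma_3$ at $y_0$, so
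\[
\textstyle\sum\sigma_i'(y)=-x_4\cdot y,\qquad\text{where }x_4=\nabla\sigma_4(y_0),\quad x_4\cdot y_0=-3 .
\]
If $C$ were singular at a null vector $\hat x$, then $\sigma_1'(x)=\sigma_2'(x)=1$, which forces $x=-x_4$. But $1+t=\sigma_1'(x+ty_0)\leq|x+ty_0|$ for all $t$, which gives $x\cdot y_0=1$. This is a contradiction.

So Lemma \ref{center} applies to $C$. For the time axis it provides, write $C=\sigma^3-\frac34q_0\sigma-\frac14\Phi$. Three unit vectors with sum zero have mutual inner products $-1/2$. This yields
\[
|\nabla q_0|^2=4q_0,\qquad|\nabla\Phi|^2=9q_0^2,\qquad\Phi^2\leq q_0^3,
\]
the inequality expressing that the roots are real. Thus $q_0$ is the squared norm of an orthogonal projection, $\Phi$ factors through that projection, and (c) applies.

In the first case of (c), $C$ has a factor $\la\hat z,\cdot\ra$ with $\hat z$ null. By Lemma \ref{alg}, this factor restricts on a general $N_x$ to a multiple of $\lambda-\kappa_2$. Hence $F_2\subset\hat z^\perp$, and $\hat z\in U_v$ for all $v\in F_2$. The translate by $v$ of the whole light cone of $U_v$ lies in $Z$, so \eqref{line} gives $F_2\subset N_z$. This is impossible, because $\dim F_2=2a+p>p+1$.

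Therefore $\Phi$ is a Cartan cubic. Returning to the original time axis, we see that $L_0=\{x:C(\hat x)=0\}$ is a conformal image of some $\psi_{\mathbb F}(\mathbb{FP}^2)$, of dimension $2m$.

\emph{Step 4: topology.} We claim that $L_0$ is the set where $h_{y_0}|_{\bar M}$ takes its maximum value $1$. At such a point $v_0\in N_x$, so $C(\hat x)=\la\nabla P(\hat x),v_0\ra=0$. Conversely, let $x\in L_0$. Then $\hat x$ is a smooth zero of $C$ with normal direction $\hat x$. So it is a limit of normal directions of $Z$ at smooth points tending to $v_0$, whence $x\in\bar M$ and $v_0\in N_x$.

The set $L_0$ has no interior in $\bar M$, since otherwise $P$ would divide $C$. So $n>2m$. The only other critical point of $h_{y_0}$ is a nondegenerate minimum. Hence $\bar M$ is connected and $\bar M\setminus L_0$ is an open cell. The $\mathbb Z_2$-cohomology of $\bar M$ thus has one generator in each of the degrees $0,m,2m,n$, and Poincar\'e duality gives $n=3m$.

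A general height function has four critical points on $\bar M$, so their indices are $0,m,2m,3m$. The index $a<n/2$ occurs for an open set of height functions. Therefore $a=b=m$.

If $m=8$, Poincar\'e duality makes the integral cohomology ring $\mathbb Z[t]/(t^4)$ with $\deg t=8$. This is impossible by \cite[Corollary 4L.10]{Ha}.

Let $m=1$. If $p\geq3$, then by Lemma \ref{alg} the map $\xi\mapsto E_1(\xi)$ is a local diffeomorphism from a 2-sphere of normals to $\R\mathbb P^2$. Then $E_2$ defines a line field on $\Sp^2$, which is absurd. If $p=2$, then $\bar M$ is tangent along $L_0$ to the 4-sphere $h_{y_0}=1$. So $T\bar M$ defines a normal line field of the Veronese surface $L_0$ in that sphere. This surface has no umbilical normal direction, and we again obtain a line field on its double cover $\Sp^2$.

Thus $m=2$ or $4$. Finally, if $M$ is compact, then $f(M)=\bar M$. At a point of $L_0$ the operator $\II_{v_0}$ has nullity at least $2m$. This exceeds every multiplicity, a contradiction.
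\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
By Propositions \ref{dich} and \ref{even}, we may assume that
\[
P=(\sigma^2-\sigma_1^2)(\sigma^2-\sigma_2^2),\qquad\sigma_1^2+\sigma_2^2=Qy\cdot y,
\]
with $Q$ symmetric. Lemma \ref{hyp} gives $Q\leq2I$. Also $Q>0$, because $P$ has no point of multiplicity four. Put $\epsilon=Q-I$, let $V_1=\ker(\epsilon-I)$ have dimension $j$, and let $V_0=V_1^\perp$.

For $(\lambda,y)\in N_x$, with $y=\lambda x+\xi$, equation \eqref{grad} reads
\begin{equation}\label{phi}
c(x)\varphi_x=2\lambda(2\lambda^2-Qy\cdot y).
\end{equation}
The right side is not identically zero, so $c(x)\neq0$. Consequently $\kappa_2=0$, and taking $y=x$ shows that $x\notin V_1$.

At a nonfocal vector, $\lambda$ is the value of a simple root with gradient $x$. The square $\chi=Qy\cdot y-\lambda^2$ of the other pair of roots satisfies $|\nabla\chi|^2=4\chi$. That is,
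\[
|Qy-\lambda x|^2=Qy\cdot y-\lambda^2 .
\]
Substitute $y=\lambda x+\xi$ and compare the coefficients of $\lambda^2$ and of $\lambda$. We get
\[
(\epsilon-\epsilon^2)x\cdot x=0,\qquad\epsilon^2x\cdot\xi=0 .
\]
The second identity says that the linear vector field $\epsilon^2$ is tangent to the cone over $M$. Differentiating the first identity repeatedly along it gives $\epsilon^{2i}(\epsilon-\epsilon^2)x\cdot x=0$ for all $i\geq0$. On $V_0$ the eigenvalues of $\epsilon$ lie in $(-1,1)$, and
\[
\sum_{i\geq0}\epsilon^{2i}(\epsilon-\epsilon^2)=I-Q^{-1}.
\]
Hence the $V_0$-component $x_0$ of $x$ satisfies
\begin{equation}\label{ell}
|Q^{-1/2}x_0|=|x_0| .
\end{equation}

Next, the functions $r_i=|y|^2-\sigma_i^2$, $i=1,2$, are nonnegative. Their sum $(2I-Q)y\cdot y$ depends only on the $V_0$-component of $y$. Their product is a polynomial bounded by the square of the sum, so the same is true of it, and hence of each $r_i$. At $y=\lambda x+\xi$, the gradient of the relevant $r_i$ is $2\xi$. So all normal vectors of $M$ are orthogonal to $V_1$.

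The cone over $M$ is thus locally the product of $V_1$ and the cone over a submanifold $M_0$ of the unit sphere of $V_0$. The codimension of $M_0$ is $p$, and its nonzero principal curvatures are $|x_0|\kappa_1$ and $|x_0|\kappa_3$. By \eqref{phi}, a critical point of $h_y|_{M_0}$ with value $\lambda\neq0$ is degenerate exactly when $2\lambda^2=Qy\cdot y$, and its nullity is then $a$.

Put $\Lambda=Q^{1/2}|_{V_0}$. By \eqref{ell}, $\Lambda^{-1}M_0$ lies in the unit sphere, and $h_y|_{M_0}$ corresponds to the height function of $\Lambda y$ on $\Lambda^{-1}M_0$. If $\Lambda y=\lambda x'+\xi'$, with $\xi'$ normal at $x'$, the degeneracy condition becomes $\lambda^2=|\xi'|^2$. So the nonzero principal curvatures of $\Lambda^{-1}M_0$ are $\pm1$, each of multiplicity $a$, for every unit normal.

A small tube around $\Lambda^{-1}M_0$ therefore has constant principal curvatures. Its focal points lie at distances $0$, $\pi/4$, $3\pi/4$ and possibly $\pi/2$ from $\Lambda^{-1}M_0$. By (b), the distance $\pi/2$ does occur, and $\Lambda^{-1}M_0$ is an open subset of a focal submanifold $M_1$ with $g=4$. By analyticity, $|\Lambda x|=1$ on all of $M_1$, and $f(M)$ is an open subset of $J(M_1,\Lambda,j)$.

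For the converse, let $M_1$ have multiplicities $(a,b,a)$. The map $\Lambda$ matches the height functions of $M_1$ with those of $\Lambda M_1$. At a degenerate critical point of $h_y$, $y\neq0$, the pair (index, nullity) is thus $(0,a)$, $(a,b)$ or $(a+b,a)$. In the middle case the critical value is zero. So $\Lambda M_1$ is 3-umbilical, with $\kappa_2=0$.

Each degenerate critical point also lies on a critical manifold tangent to the kernel of the Hessian, as it does on $M_1$. By \eqref{der}, this is the Dupin condition. Passing to $J(M_1,\Lambda,j)$ divides $\kappa_1$ and $\kappa_3$ by $\sqrt{1-|u|^2}$, which is constant along their leaves. It also raises the multiplicity of $\kappa_2=0$ by $j$. Hence $J(M_1,\Lambda,j)$ is 3-Dupin.
\end{proof}

\subsection{Proof of Corollary \ref{compact}}
\begin{proof}
Apply Theorem \ref{main}. In case (i), and in case (ii) with $j\geq1$, the manifold $F_2$ lies in a subspace of $\Lo$ of codimension at least two. A small tube around $M$ is then reducible by Pinkall's criterion, recalled in \cite[\S2.2]{DF}. But a compact connected immersed proper Dupin hypersurface with more than two principal curvatures is irreducible \cite[Theorem 26]{CCJ2}. So we are in case (ii) with $j=0$, and $f(M)$ is open and closed in $\Lambda M_1$.
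\end{proof}

\end{document}
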